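# A short proof of the Lagarias–Szabó criterion for universal spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Szabó gave a sufficient condition for a periodic tiling set in $\mathbb R^n$ to have a universal spectrum. We prove it, for all measurable tiles, by adding finitely many Bessel inequalities and comparing the sum with Parseval's identity on the unit cube. No reduction to finite groups, spectrality criterion or Plancherel theorem on $\mathbb R^n$ is needed. The same argument covers irrational tiling sets and non-periodic spectra. We also prove the results about their example in $\mathbb Z/900\mathbb Z$ without a computer.

## 1. The theorem and its known proofs

Write $e_k(x)=e^{2\pi i\,k\cdot x}$. We use $m(\cdot)$ for Lebesgue measure and $|\cdot|$ for the cardinality of a finite set.

A set $\Lambda$ is a *spectrum* of a measurable set $\Omega\subset\mathbb R^n$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthogonal basis of $L^2(\Omega)$. The set $\Omega$ *tiles with* $\mathcal T$ if the translates $\Omega+t$, $t\in\mathcal T$, partition $\mathbb R^n$ up to null sets. A *universal spectrum* for $\mathcal T$ is a common spectrum of all sets that tile with $\mathcal T$.

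Throughout, $\mathcal T=\mathbb Z^n+\mathcal A$, where the finite nonempty set $\mathcal A$ contains one representative of each class of $\mathcal T$ modulo $\mathbb Z^n$. Put
$$f_{\mathcal A}(k)=\sum_{a\in\mathcal A}e_k(a).$$
The main theorem of Lagarias and Szabó [LS, Theorem 3.1] is the following.

**Theorem 1.** *Let $N_1,\dots,N_n$ be positive integers, $N=N_1\cdots N_n$ and $L=N_1\mathbb Z\times\dots\times N_n\mathbb Z$. Let $\mathcal A\subset\frac1{N_1}\mathbb Z\times\dots\times\frac1{N_n}\mathbb Z$, and let $\Gamma\subset\mathbb Z^n$ consist of points that are distinct modulo $L$. Suppose that*
$$|\Gamma|=\frac N{|\mathcal A|}\qquad\text{and}\qquad f_{\mathcal A}(\gamma-\gamma')\ne0\quad\text{for all }\gamma,\gamma'\in\Gamma .$$
*Then $\Lambda=L+\Gamma$ is a universal spectrum for $\mathbb Z^n+\mathcal A$.*

Farkas, Matolcsi and Móra [FMM] showed that the condition is not necessary. It remains in use, for example in [Ka].

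### Known proofs

Orthogonality is easy in every approach, and the work lies in completeness. I know three routes to it.

1. **Reduction to boxes.** The original proof quotes three theorems of Lagarias and Wang [LW, Theorems 3.1, 1.1 and 2.3]. These are a structure theorem for the tiles, a reduction to finite unions of boxes, and a spectrality criterion for such unions.

2. **Fibres.** In a finite group, completeness is a dimension count, so the finite analogue [FMM, Proposition 4] is immediate. To obtain Theorem 1, one slices $\Omega$ along the cosets of the lattice dual to $L$ and applies the finite statement to almost every slice. One then reassembles $L^2(\Omega)$ as a space of vector-valued functions. This method goes back to [P, LW]. A compact one-dimensional account is in [DJ, §2].

3. **Packing and tiling in frequency space.** Following Kolountzakis [Ko], put $Q(\xi)=\sum_{\lambda\in\Lambda}|\widehat{1_\Omega}(\xi-\lambda)|^2$. Orthogonality gives $Q\le m(\Omega)^2$. Integrating over a period cell and applying Plancherel's theorem on $\mathbb R^n$ gives equality almost everywhere. Thus almost every $e_\xi$ lies in the closed span of the $e_\lambda$. Continuity and uniqueness of the Fourier transform then give completeness.

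I have not seen the third route written out for Theorem 1. I nevertheless regard it as known, and as the shortest of the three.

### What is new

The proof in §2 keeps the orthogonality computation of [LS], applied directly to $\Omega$. It also keeps the principle behind the third route: an inequality that is sharp on average is an equality.

The change is to average over **finitely many integer translates of $\Lambda$**, and to test against **an arbitrary function** instead of an exponential. Completeness then takes one displayed line. The function $Q$, the integral over frequencies, Plancherel's theorem on $\mathbb R^n$ and the final passage from exponentials to general functions all disappear. The only fact used from Fourier analysis is that the integer exponentials form an orthonormal basis on the unit cube. The tile need not be bounded.

To my knowledge this proof of Theorem 1 is new. Section 3 records the more general statement that it proves. Section 4 proves the other three theorems of [LS] by hand, including Theorem 4.2 there, for which the authors state that they have no conceptual proof.

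## 2. Proof of Theorem 1

Let $\Omega$ tile with $\mathbb Z^n+\mathcal A$. Replacing $\mathcal A$ by $\mathcal A-a$, with $a\in\mathcal A$, changes neither the tiles nor the hypotheses. So assume $0\in\mathcal A$.

The essentially disjoint union $D=\bigcup_{a\in\mathcal A}(\Omega+a)$ tiles with $\mathbb Z^n$. Up to null sets, it is therefore the unit cube cut into countably many pieces, each moved by an integer vector. These moves preserve every $e_k$ with $k\in\mathbb Z^n$, so these functions form an orthonormal basis of $L^2(D)$. In particular $m(\Omega)=1/|\mathcal A|$. Since $\Omega\subset D$, Parseval's identity gives
$$\sum_{k\in\mathbb Z^n}|\langle g,e_k\rangle|^2=\|g\|^2\qquad\text{for all } g\in L^2(\Omega).\tag{1}$$

**Orthogonality.** Let $0\ne k\in\Lambda-\Lambda$. Then $f_{\mathcal A}(k)\neq0$, because $f_{\mathcal A}$ is $L$-periodic, and
$$0=\int_De_k=f_{\mathcal A}(k)\int_\Omega e_k .\tag{2}$$
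So the exponentials with frequencies in $\Lambda$, or in any one translate of $\Lambda$, are orthogonal in $L^2(\Omega)$. Each has squared norm $1/|\mathcal A|$.

**Completeness.** Let $g\in L^2(\Omega)$ be orthogonal to $e_\lambda$ for all $\lambda\in\Lambda$. The $N$ translates $\Lambda+r$, $r\in\mathbb Z^n/L$, cover each point of $\mathbb Z^n$ exactly $|\Gamma|=N/|\mathcal A|$ times. Hence
$$\frac N{|\mathcal A|}\,\|g\|^2=\sum_{r\in\mathbb Z^n/L}\ \sum_{k\in\Lambda+r}|\langle g,e_k\rangle|^2\le\frac{N-1}{|\mathcal A|}\,\|g\|^2 .\tag{3}$$
The equality is (1). For the inequality, the inner sum vanishes when $r=0$, and Bessel's inequality bounds each of the other $N-1$ inner sums by $\|g\|^2/|\mathcal A|$. Therefore $g=0$. ∎

## 3. The same proof without rationality or periodicity

**Theorem 2.** *Let $\mathcal A\subset\mathbb R^n$ be any finite nonempty set of points distinct modulo $\mathbb Z^n$. Let $\Lambda_1,\dots,\Lambda_N\subset\mathbb Z^n$ cover each point of $\mathbb Z^n$ at least $N/|\mathcal A|$ times. Suppose that $f_{\mathcal A}$ has no zero on any of the sets $\Lambda_j-\Lambda_j$. Then each $\Lambda_j$ is a universal spectrum for $\mathbb Z^n+\mathcal A$.*

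*Proof.* Identities (1) and (2) did not use the rationality of $\mathcal A$. So each $\Lambda_j$ gives an orthogonal system on every tile $\Omega$. If $g\in L^2(\Omega)$ is orthogonal to one of these systems, then, as in (3),
$$\frac N{|\mathcal A|}\|g\|^2\le\sum_{j=1}^N\sum_{k\in\Lambda_j}|\langle g,e_k\rangle|^2\le\frac{N-1}{|\mathcal A|}\|g\|^2 .$$
Thus $g=0$. ∎

**Example.** Take $\mathcal A=\{(0,0),(\frac12,\alpha)\}$ with $\alpha$ irrational. The rectangle $[0,\frac12]\times[0,1]$ tiles with $\mathbb Z^2+\mathcal A$. The integer zeros of $f_{\mathcal A}$ are the points $(k_1,0)$ with $k_1$ odd. For any function $\varepsilon:\mathbb Z\to\{0,1\}$, Theorem 2 applies with $N=2$ to
$$\Lambda_\varepsilon=\{k\in\mathbb Z^2:k_1\equiv\varepsilon(k_2)\pmod 2\}$$
and its complement in $\mathbb Z^2$. So every $\Lambda_\varepsilon$ is a universal spectrum. If $\varepsilon$ is not periodic, then $\Lambda_\varepsilon$ has no full-rank lattice of periods.

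## 4. The example of order 900 without a computer

In this section $p$ ranges over $\{2,3,5\}$, and $g_p=900/p^2$. Thus $(g_2,g_3,g_5)=(225,100,36)$. In $G=\mathbb Z/900\mathbb Z$ put
$$A=\Big\{\sum_p j_pg_p:0\le j_p<p\Big\},\qquad H=30\mathbb Z/900\mathbb Z .$$
The sets
$$C_2=\{150,600\},\qquad C_3=\{120,420,720\},\qquad C_5=\{90,270,450,630,810\}$$
are disjoint subsets of $H$. Each $C_p$ is a coset of the subgroup $\langle pg_p\rangle$, which has order $p$.

Let $B$ be obtained from $H$ by replacing each $C_p$ with $C_p+g_p$. Its ten new elements are
$$375,\ 825;\qquad 220,\ 520,\ 820;\qquad 126,\ 306,\ 486,\ 666,\ 846 .$$
These are exactly the sets $A$ and $B$ of [LS, (2.4) and (2.5)]. When integers are needed, we take representatives in $\{0,\dots,899\}$.

**Theorem 3** ([LS, Theorems 2.1, 4.1 and 4.2]).

*(a) $A\oplus B=G$, $0\in A\cap B$, and $\gcd A=\gcd B=1$.*

*(b) $900\mathbb Z+A$ is a universal spectrum for $\mathbb Z+\frac1{900}A$.*

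*(c) $900\mathbb Z+B$ is a universal spectrum for $\mathbb Z+\frac1{900}B$.*

Part (a) refutes Tijdeman's conjecture modulo 900, which asserts that no such factorization exists.

In [LS], parts (a) and (c) rest on computer calculations. The proof of (a) below is Szabó's shifting argument [S]. It is also presented by Dutkay and Kraus [DK, §3], who find spectra for Szabó's sets. The proof of (b) is that of [LS]. The contribution here is the proof of (c).

*Proof.* Write $e(t)=e^{2\pi it}$ and $F_X(k)=\sum_{x\in X}e(xk/900)$ for $X\subset G$ and $k\in G$. Write $p\,\|\,k$ if $p\mid k$ and $p^2\nmid k$, and put
$$S=\{k\in G: p\,\|\,k\text{ for some }p\}.$$

Each $g_p$ is prime to $p$ and divisible by the squares of the other two primes. So if $p$ divides a difference $\sum_q(j_q-j_q')g_q$ of two elements of $A$, then $j_p=j_p'$, and $p^2$ divides that difference. Consequently
$$A\text{ is a complete residue system modulo }30,\qquad (A-A)\cap S=\varnothing.\tag{4}$$

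**(a)** By (4), $A\oplus H=G$. Since
$$\{0,g_p,\dots,(p-1)g_p\}+\langle pg_p\rangle=\langle g_p\rangle,$$
the set $A+C_p$ is invariant under translation by $g_p$. The translates of $A$ by $C_p+g_p$ therefore partition the same set as its translates by $C_p$. Hence $A\oplus B=G$. Both sets contain $0$, and $\gcd(36,100,225)=\gcd(126,220,375)=1$.

**(b)** We have
$$F_A(k)=\prod_p\ \sum_{j=0}^{p-1}e(jk/p^2).$$
The factor indexed by $p$ vanishes exactly when $p\,\|\,k$. So the zero set of $F_A$ is $S$, which misses $A-A$ by (4). Apply Theorem 1 with $N=900$, $\mathcal A=A/900$ and $\Gamma=A$.

**(c)** By (a), $F_A(k)F_B(k)=0$ for $k\ne0$. As $F_A$ has no zero on $A-A$, we get $F_B(a-a')=0$ for distinct $a,a'\in A$. Thus the square matrix $\big(e(ab/900)\big)_{a\in A,\,b\in B}$ has orthogonal rows of equal length. Its columns are then orthogonal too, which says that $F_A(b-b')=0$ for distinct $b,b'\in B$. Hence
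$$B-B\subset S\cup\{0\}.$$

Since $F_B(0)=30$, Theorem 1 applies with $\mathcal A=B/900$ and $\Gamma=B$ once we show that $F_B$ has no zero on $S$. Fix $k\in S$. By the construction of $B$,
$$F_B(k)=F_H(k)+t_2+t_3+t_5,\qquad t_p=\big(e(k/p^2)-1\big)F_{C_p}(k).$$
Here $F_H(k)$ is $30$ if $30\mid k$, and $0$ otherwise. Similarly, $|F_{C_p}(k)|$ is $p$ if $p\mid k$, and $0$ otherwise. So $t_p\ne0$ exactly when $p\,\|\,k$, and the possible nonzero moduli are
$$|t_2|=4,\qquad |t_3|=3\sqrt3,\qquad |t_5|\in\{10\sin(\pi/5),\ 10\sin(2\pi/5)\}.$$

If $30\mid k$, then $|F_B(k)|\ge30-4-6-10>0$.

If $30\nmid k$, then $F_H(k)=0$, and exactly one or two of the $t_p$ are nonzero. Two of them cannot cancel, because their moduli differ:
$$4<3\sqrt3<5.5<10\sin(\pi/5)<10\sin(2\pi/5).$$
So $F_B(k)\ne0$ in this case too. ∎
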